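\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{The McKinsey--Tarski Theorem for Uncountable Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming GCH and square, we determine for every metrizable space the numbers of
variables in which S4 is strongly complete for that space, and we show that
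neither assumption can be dropped (for square, relative to large cardinals).
Over the real line, S4 and intuitionistic logic are strongly complete in
$\aleph_1$ variables, while the case of $\aleph_2$ variables is independent of ZFC.
\end{abstract}

\section{Introduction}
Topology gives one of the oldest semantics for modal and intuitionistic logic.
A modal formula denotes a subset of a space, with $\Box$ read as interior, and an
intuitionistic formula denotes an open subset. The central result is the theorem
of McKinsey and Tarski~\cite{mt}, which in the form given by Rasiowa and
Sikorski~\cite{rs} says that S4 and the intuitionistic propositional calculus IPC
are complete for every nonempty metrizable space without isolated points.
Kremer~\cite{kremer} strengthened this to strong completeness: in a countable
language, every consistent \emph{set} of formulas is true at a point of the space
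under some valuation.

For Kripke semantics, strong completeness holds in languages of every size. For a
fixed space it has to stop somewhere, and the problem is to find out where.

Let $X$ be a space and $\kappa$ an infinite cardinal. We say that S4 is
\emph{$\kappa$-complete} for $X$ if every S4-consistent set of formulas in
$\kappa$ variables is true at some point of $X$ under some valuation. We say that
IPC is $\kappa$-complete for $X$ if, whenever $\Gamma\nvdash\phi$ in a language
with $\kappa$ variables, there are a valuation by open sets and a point at which
$\Gamma$ is true and $\phi$ is not. Kremer's theorem is the case $\kappa=\aleph_0$.

One might expect $\aleph_1$-completeness to fail for $\R$, since a consistent set
can ask for $\aleph_1$ pairwise disjoint nonempty open sets. But each formula only
has to be respected on a neighborhood of the chosen point, and the neighborhood
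may depend on the formula. We will see that this leaves enough room, even in $\Q$.

The logics of arbitrary metrizable spaces were determined in~\cite{bgl}. In
particular, S4 is complete for such a space iff its isolated points are not dense.
We know of no earlier extension of Kremer's theorem to uncountable languages. The
closest work concerns the provability logic GL over ordinal spaces. There, strong
completeness for countable languages is due to Aguilera and
Fern\'andez-Duque~\cite{afd}. Golshani, Stepanov and Zoghifard~\cite{gsz} showed
that it fails for large languages, and Golshani and Zoghifard~\cite{gz} study
languages of size at most the continuum, where the cardinal $\pp$ also appears.
The sources of the techniques we use are given where we use them.

In this paper we locate, in ZFC, the end of strong completeness of S4 between two
cardinal invariants of the space. We find its exact position under hypotheses that
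hold in the constructible universe, and we show that the position does depend on
the ambient set theory.

\section{The Main Theorem}

\begin{definition}[$\mu(U)$, $\lambda(x)$]
Let $X$ be metrizable. For a nonempty open $U\subseteq X$, let $\mu(U)$ be the
least weight of a nonempty open subset of $U$. For $x\in X$, let
\[ \lambda(x)=\sup\{\mu(U)\mid U\text{ is an open neighborhood of }x\}. \]
\end{definition}

Note that $\mu(U)=1$ if $U$ has an isolated point, and that $\mu(U)$ is infinite
otherwise. So some $\lambda(x)$ is infinite iff the isolated points are not dense.
If all nonempty open subsets of $X$ have the same weight $\lambda$, as in $\R$,
$\Q$, or any Banach space, then $\lambda(x)=\lambda$ for all $x$. The set-theoretic
notions in the theorem are recalled in Section~\ref{notation}.

\begin{theorem}\label{main}
Let $X$ be a metrizable space and $\kappa$ an infinite cardinal.
\begin{enumerate}
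\item If $\kappa\leq\lambda(x)$ for some $x$, then S4 is $\kappa$-complete for $X$.
If S4 is $\kappa$-complete for $X$, then $\kappa\leq\lambda(x)^{\aleph_0}$ for
some $x$.
\item If the isolated points of $X$ are not dense, and $\kappa\leq\aleph_1$ or
$\kappa<\pp$, then S4 is $\kappa$-complete for $X$.
\item Assume GCH, and assume $\square_\lambda$ for every uncountable cardinal
$\lambda$ of cofinality $\omega$. Then S4 is $\kappa$-complete for $X$ iff
$\kappa\leq\lambda(x)^{\aleph_0}$ for some $x$.
\item Let $X$ have infinite weight $\lambda$. In each of the following cases,
neither IPC nor S4 is $\kappa$-complete for $X$.
\begin{enumerate}
\item $\kappa>\lambda^{\aleph_0}$.
\item $\lambda=\aleph_0$, $\kappa=\aleph_2$, and the universe is obtained by adding
$\aleph_2$ Cohen reals to a model of GCH.
\item $\lambda=\aleph_\omega$, $\kappa=\lambda^+$, and both GCH and
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ hold.
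\item $\lambda$ is a strong limit cardinal of cofinality $\omega$ above a strongly
compact cardinal, and $\kappa=\lambda^+$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 consists of Propositions~\ref{lower} and~\ref{upper}.

Part 2 consists of Propositions~\ref{alephone} and~\ref{belowp}.

For part 3, necessity is in part 1. Suppose $\kappa\leq\lambda^{\aleph_0}$, where
$\lambda=\lambda(x)$. Then $\lambda$ is infinite. If $\cf\lambda>\omega$, GCH gives
$\lambda^{\aleph_0}=\lambda$ and part 1 applies. Otherwise
$\lambda^{\aleph_0}=\lambda^+$. We then use part 2 if $\lambda=\aleph_0$, and
Proposition~\ref{square} if $\lambda$ is uncountable.

By Fact~\ref{translation}, it is enough to prove part 4 for IPC. This is done in
Propositions~\ref{ipcupper}, \ref{cohen}, and~\ref{largecardinals}.
\end{proof}

In cases (b), (c), and (d) we have $\kappa=\lambda^{\aleph_0}$, so the upper bound
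of part 1 does not account for these failures.

\begin{corollary}
The following hold for both S4 and IPC.
\begin{enumerate}
\item The logic is $\aleph_1$-complete for $\R$, $\Q$, and the Cantor set. For each
of these spaces, $\aleph_2$-completeness is independent of
$\mathrm{ZFC}+\neg\mathrm{CH}$.
\item Let $X$ be a nonzero Banach space of weight $\lambda$. If
$\lambda^{\aleph_0}=\lambda$, or if $V=L$, then the logic is $\kappa$-complete for
$X$ iff $\kappa\leq\lambda^{\aleph_0}$.
\item Relative to large cardinals, $\aleph_{\omega+1}$-completeness for the Hilbert
space $\ell_2(\aleph_\omega)$ is independent of $\mathrm{ZFC}+\mathrm{GCH}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Facts~\ref{translation}, \ref{bell}, \ref{jensen},
and~\ref{chang}.
\end{proof}

\section{Terminology, Notation, and Background}\label{notation}
Here we fix notation and state the results that we quote.

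Throughout, $X$ is a metrizable space with a fixed compatible metric. Closures and
interiors are taken in $X$, and $B(y,\varepsilon)$ is an open ball. A set is
\emph{$\delta$-separated} if distinct points of it are at distance at least
$\delta$. Recall that the weight of a metrizable space is also the least size of a
dense subset. ``Almost all $n$'' means all but finitely many $n<\omega$.

A valuation on $X$ assigns a subset of $X$ to each variable. The Boolean
connectives are read pointwise, and $\Box\phi$ is true at $y$ iff $\phi$ is true on
a neighborhood of $y$. Truth at the points of an open set therefore depends only on
the valuation on that set. In the intuitionistic semantics every formula $\phi$
denotes an open set $O(\phi)$. In particular, $O(\phi\rightarrow\psi)$ is the
interior of $(X-O(\phi))\cup O(\psi)$, and $O(\neg\phi)=X-\cl{O(\phi)}$.

Kripke models are reflexive and transitive, and $|K|$ is the number of worlds of
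$K$. The first three facts are standard (see~\cite{cz} and~\cite{ck}).

\begin{fact}\label{kripke}
An S4-consistent set in $\kappa$ variables, where $\kappa$ is infinite, is true at
a world of a Kripke model $K$ with $|K|\leq\kappa$.
\end{fact}

\begin{fact}\label{translation}
The G\"odel translation embeds IPC faithfully in S4 and preserves topological truth
sets. Consequently, if S4 is $\kappa$-complete for $X$, then so is IPC.
\end{fact}

\begin{fact}\label{saturated}
For every infinite cardinal $\nu$, every infinite structure in a countable language
is elementarily equivalent to a $\nu^+$-saturated structure of size at most $2^\nu$.
\end{fact}

For set theory we follow~\cite{jech}. The cardinal $\pp$ is the pseudo-intersection
number, which satisfies $\aleph_1\leq\pp\leq2^{\aleph_0}$.

\begin{fact}[Bell \cite{bell}]\label{bell}
Given fewer than $\pp$ dense subsets of a $\sigma$-centered partial order, there is
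a filter meeting all of them. Martin's Axiom implies $\pp=2^{\aleph_0}$, so
$\pp>\aleph_2$ is consistent.
\end{fact}

\begin{fact}[Kunen \cite{kunen}]\label{kunen}
After $\aleph_2$ Cohen reals are added to a model of GCH, the set
$\{(\alpha,\beta)\mid\alpha<\beta<\omega_2\}$ is not in the $\sigma$-algebra
generated by the rectangles $A\times B$ with $A,B\subseteq\omega_2$.
\end{fact}

For $C$ closed and unbounded in $\alpha$, let $\acc C$ be the set of its limit
points below $\alpha$. For singular $\lambda$, the principle $\square_\lambda$ says
that there are closed unbounded sets $C_\alpha\subseteq\alpha$, one for each limit
ordinal $\alpha<\lambda^+$, such that $|C_\alpha|<\lambda$ and
$C_\beta=C_\alpha\cap\beta$ for all $\beta\in\acc C_\alpha$.

\begin{fact}[G\"odel; Jensen \cite{jensen}]\label{jensen}
If $V=L$, then GCH holds, and so does $\square_\lambda$ for every singular $\lambda$.
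\end{fact}

The principle
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ says that
every structure in a countable language with universe $\omega_{\omega+1}$ has an
elementary substructure $Y$ with $|Y|=\aleph_1$ and
$|Y\cap\omega_\omega|=\aleph_0$.

\begin{fact}[Levinski, Magidor, Shelah \cite{lms}]\label{chang}
Relative to large cardinals, this principle is consistent with GCH.
\end{fact}

\begin{fact}[Solovay \cite{solovay}]\label{solovay}
Let $\theta$ be strongly compact and let $\lambda>\theta$ be a singular strong limit
cardinal. Then $2^\lambda=\lambda^+$. Also, there is a countably complete
ultrafilter on $[\lambda^+]^{<\theta}$ that contains $\{a\mid\alpha\in a\}$ for
every $\alpha<\lambda^+$.
\end{fact}

\section{Limits and Separation}
This section contains two tools. Proposition~\ref{glue} is the source of all our
completeness results, and Lemma~\ref{separation} is the source of the failures in
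part 4 of the theorem.

The first two lemmas adapt the dissection method of~\cite{mt,rs}, and Kremer's use
of a tree with limit points~\cite{kremer}, to arbitrary infinite branching.

\begin{lemma}\label{dissect}
Let $U$ be nonempty and open, let $\lambda\leq\mu(U)$ be an infinite cardinal, and
let $\varepsilon>0$. There are pairwise disjoint nonempty open sets
$U_i\subseteq U$, for $i<\lambda$, such that the following hold with
$Z=U-\bigcup_iU_i$.
\begin{enumerate}
\item Every point of $U$ is within $\varepsilon$ of a point of $Z$.
\item Every point of $\cl U-\bigcup_iU_i$ lies in $\cl Z$ and in every $\cl{U_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose cardinals $\lambda_0\leq\lambda_1\leq\cdots$ with supremum $\lambda$
such that, for each $k$, each nonempty open $V\subseteq U$ has a subset of size
$\lambda_k$ that is $\delta$-separated for some $\delta>0$. If $\lambda=\aleph_0$,
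take $\lambda_k=k+1$. If $\lambda$ is uncountable, note that the union over $j$ of
maximal $2^{-j}$-separated subsets of $V$ is dense in $V$, and so has size at least
$\lambda$. We may therefore take $\lambda_k=\lambda$ if $\cf\lambda>\omega$, and any
increasing sequence of infinite cardinals cofinal in $\lambda$ if
$\cf\lambda=\omega$.

Let $\varepsilon_k=2^{-k}\varepsilon$. We build closed subsets
$\emptyset=F_0\subseteq F_1\subseteq\cdots$ of $X$, all contained in $U$. Given
$F_k$, let $D_k$ be a maximal $\varepsilon_k$-separated subset of $U-F_k$. Since $U$
has no isolated points, for each $d\in D_k$ there is a nonempty open $V_d$ with
\[ \cl{V_d}\subseteq \bigl((U-F_k)\cap B(d,\varepsilon_k/4)\bigr)-\{d\}. \]
Choose $\delta_d>0$ and distinct points $y_{d,i}\in V_d$, for $i<\lambda_k$, that
form a $\delta_d$-separated set. Let $O_{d,i}$ be the interior of the closure of
$V_d\cap B(y_{d,i},\delta_d/4)$. The sets $\{d\}$ and $\cl{O_{d,i}}$, for
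$d\in D_k$ and $i<\lambda_k$, form a disjoint family of closed subsets of $U-F_k$
that is locally finite in $X$. Let $F_{k+1}$ be the union of $F_k$ and this family.

Let $U_i$ be the union of all the sets $O_{d,i}$ chosen at all stages. The $U_i$ are
open and pairwise disjoint, and every $D_k$ is contained in $Z$. The maximality of
$D_0$ gives (1).

Now let $y\in\cl U-\bigcup_iU_i$. We claim that $y\in\cl{U-F_k}$ for every $k$. This
is clear if $y\notin F_k$. Otherwise, recall that $F_k$ is the union of a locally
finite disjoint family of closed sets of the forms $\{d\}$ and $\cl{O_{d,i}}$. Small
neighborhoods of $y$ lie in $U$ and meet only the member $C$ of this family that
contains $y$. The interior of $C$ is either empty or some $O_{d,i}$, so it does not
contain $y$. Hence these neighborhoods meet $U-F_k$, as claimed.

By the maximality of $D_k$, we get $\dist(y,D_k)\leq\varepsilon_k$. It follows that
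$\dist(y,U_j)\leq2\varepsilon_k$ whenever $j<\lambda_k$. Letting $k$ grow gives (2).
Since $Z$ is nonempty, (2) also shows that every $U_j$ is nonempty.
\end{proof}

In the next lemma there is no restriction on the number of variables.

\begin{lemma}\label{realize}
Let $r$ be a world of a Kripke model $K$, and let $U$ be a nonempty open set with
$|K|+\aleph_0\leq\mu(U)$. There are a valuation on $U$ and a nonempty set
$Z\subseteq U$ such that:
\begin{enumerate}
\item Each point of $Z$ satisfies the same formulas as $r$.
\item $\cl U-U\subseteq\cl Z$.
\item If $\Box\phi$ is true at $r$, then $\phi$ is true throughout $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=|K|+\aleph_0$. For finite sequences $t$ of elements of $\lambda$, choose
worlds $w_t$ so that $w_\emptyset=r$ and $\{w_{ti}\mid i<\lambda\}$ is the set of
worlds accessible from $w_t$. Let $U_\emptyset=U$. Recursively, split $U_t$ into a set
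$Z_t$ and open sets $U_{ti}$ by Lemma~\ref{dissect}, with $\varepsilon=2^{-|t|}$.
Applying part (2) of that lemma to $U_t$ and then to $U_{ti}$ gives
\begin{equation}\label{sees}
Z_t\subseteq\cl{U_{ti}}-U_{ti}\subseteq\cl{Z_{ti}}.
\end{equation}

For $y\in U$, let $t_k(y)$ be the longest $t$ of length at most $k$ such that
$y\in U_t$. Fix a nonprincipal ultrafilter $\mathcal D$ on $\omega$, and let
\[ \Gamma_y=\bigl\{\phi \bigm| \{k\mid\phi\text{ is true at }w_{t_k(y)}\}
   \in\mathcal D\bigr\}. \]
If $y\in Z_t$, then $\Gamma_y$ is the set of formulas true at $w_t$. Make a variable
true at $y$ iff it belongs to $\Gamma_y$. We show by induction on $\phi$ that $\phi$
is true at $y$ iff $\phi\in\Gamma_y$. The Boolean cases hold because $\mathcal D$ is
an ultrafilter.

Suppose $\Box\phi\in\Gamma_y$. Then $\Box\phi$ is true at $w_t$ for some $t$ with
$y\in U_t$. For $z\in U_t$ and $k\geq|t|$, the sequence $t_k(z)$ extends $t$, so
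$\phi\in\Gamma_z$. By induction, $\phi$ is true on the neighborhood $U_t$ of $y$.

Suppose $\Box\phi\notin\Gamma_y$. By transitivity, $\Box\phi$ is false at every
$w_{t_k(y)}$. Fix $k$, let $t=t_k(y)$, and choose $i$ such that $\phi$ is false at
$w_{ti}$. By induction, $\phi$ is false on $Z_{ti}$. Either $y\in Z_t$ or $|t|=k$, and
in both cases $\dist(y,Z_t)\leq2^{-k}$. By~(\ref{sees}),
$\dist(y,Z_{ti})\leq2^{-k}$. As $k$ was arbitrary, $\Box\phi$ is false at $y$.

This completes the induction, and $Z=Z_\emptyset$ has the required properties.
\end{proof}

\begin{definition}[Limits, Fitting]
A set $\Gamma$ of modal formulas is a \emph{limit} of the Kripke models
$K_0,K_1,\ldots$ if there are worlds $r_n$ of $K_n$ such that each $\phi\in\Gamma$ is
true at $r_n$ for almost all $n$.

A Kripke model $K$ \emph{fits} at $x\in X$ if $|K|+\aleph_0\leq\mu(U)$ for some open
neighborhood $U$ of $x$.
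\end{definition}

If $\lambda(x)$ is infinite, then every countable model fits at $x$, and so does every
model of size less than $\lambda(x)$.

We will place the models $K_n$ on rings shrinking to $x$. The induction below is of
the kind used for bouquets in~\cite{shehtman,afd}. Its counterpart for Kripke models
is the fact that a new root can copy the least type among its
successors~\cite[Section 5]{oconnor}. Since $X$ may be connected, we have to treat
the points between the rings as well as $x$ itself.

\begin{proposition}\label{glue}
Let $\Gamma$ be a maximal S4-consistent set. If $\Gamma$ is a limit of Kripke models
that fit at $x$, then $\Gamma$ is true at $x$ under some valuation on $X$.
\end{proposition}
\begin{proof}
Let $K_n$ and $r_n$ be as in the definition. Shrinking $U$ cannot decrease $\mu(U)$.
So there are open balls $B_0\supseteq B_1\supseteq\cdots$ about $x$, with radii
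tending to $0$, such that $|K_n|+\aleph_0\leq\mu(B_n)$. Let
\[ G_n=B_n-\cl{B_{n+1}},\qquad N=B_0-\bigcup_nG_n. \]
The $G_n$ are open and pairwise disjoint, $G_n$ misses $B_m$ when $n<m$, and $x\in N$.

The union of the $G_n$ is dense in $B_0$. Indeed, a nonempty open $V\subseteq B_0$
contains a point other than $x$, so there is a largest $n$ with
$V\subseteq\cl{B_n}$. Then $V-\cl{B_{n+1}}$ is a nonempty open subset of $\cl{B_n}$,
and hence meets $B_n$.

On each nonempty $G_n$, take the valuation and the set $Z_n$ given by
Lemma~\ref{realize} for $K_n$ and $r_n$. If $G_n$ is empty, let $Z_n$ be empty. At all
remaining points of $X$, make a variable true iff it belongs to $\Gamma$.

We claim that for every $m$,
\begin{equation}\label{accumulate}
N\cap B_m\subseteq\cl{\textstyle\bigcup_{n\geq m}Z_n}.
\end{equation}
By density, infinitely many $G_n$ are nonempty, so $x$ belongs to the right side. Any
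other $y\in N\cap B_m$ has a neighborhood that meets only finitely many $G_n$, all
with $n\geq m$. By density again, $y\in\cl{G_n}-G_n\subseteq\cl{Z_n}$ for one of
them. This proves~(\ref{accumulate}).

We now show by induction on $\phi$ that there is an $m$ such that, for all
$y\in N\cap B_m$, the formula $\phi$ is true at $y$ iff $\phi\in\Gamma$. For variables
this holds by definition, and the Boolean cases follow from the maximality of
$\Gamma$.

Suppose $\Box\phi\in\Gamma$. Then $\phi\in\Gamma$. Choose $m$ so large that $\phi$ is
true on $N\cap B_m$ and $\Box\phi$ is true at $r_n$ for all $n\geq m$. By
Lemma~\ref{realize}, $\phi$ is true on $G_n$ for all $n\geq m$. So $\phi$, and hence
$\Box\phi$, is true throughout $B_m$.

Suppose $\Box\phi\notin\Gamma$. Choose $m$ such that $\neg\Box\phi$ is true at $r_n$,
and hence on $Z_n$, for all $n\geq m$. The truth set of $\neg\Box\phi$ is closed, so
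by~(\ref{accumulate}) it contains $N\cap B_m$.

Since $x$ belongs to every $N\cap B_m$, the set $\Gamma$ is true at $x$.
\end{proof}

To produce limits we will use first-order model theory.

\begin{definition}[$\fA_\Gamma$, $\Delta_\Gamma$]
Let $\Gamma$ be a maximal consistent set in an infinite set $P$ of variables. Choose a
Kripke model with frame $(W,R)$ and a world $r$ at which $\Gamma$ is true. Let
$\fA_\Gamma$ be the two-sorted structure $(W,P;R,T,r)$, where $T(w,p)$ means that $p$
is true at $w$. Let $\Delta_\Gamma$ be the set of first-order sentences with
parameters from $P$ that are true in $\fA_\Gamma$.
\end{definition}

The language of $\fA_\Gamma$ is finite, however large $P$ is.

\begin{lemma}\label{firstorder}
For each $n$, let $\fM_n\equiv\fA_\Gamma$, and let $h_n$ map $P$ into the second sort
of $\fM_n$. Suppose that for each $\sigma(\bar p)\in\Delta_\Gamma$ we have
$\fM_n\models\sigma(h_n(\bar p))$ for almost all $n$. Then $\Gamma$ is a limit of
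Kripke models $K_n$ with $|K_n|\leq|\fM_n|$.
\end{lemma}
\begin{proof}
The first sort of $\fM_n$, with its relation $R$, is a reflexive and transitive frame.
Define $K_n$ by making $p$ true at $w$ iff $\fM_n\models T(w,h_n(p))$, and let $r_n$
be the interpretation of $r$. For a modal formula $\phi(p_1,\ldots,p_k)$, the standard
translation gives a first-order formula $\phi^*(v_1,\ldots,v_k)$ saying that $\phi$ is
true at $r$ when each $p_j$ denotes $\{w\mid T(w,v_j)\}$. If $\phi\in\Gamma$, then
$\phi^*(\bar p)\in\Delta_\Gamma$, so $\phi$ is true at $r_n$ for almost all $n$.
\end{proof}

We turn to the second tool.

\begin{lemma}\label{separation}
Suppose that $X$ has infinite weight $\lambda$ and that IPC is $\kappa$-complete for
$X$. Let $S_\xi\subseteq\kappa$ for $\xi<\kappa$. Then there are functions
$f_\alpha\colon\omega\to\lambda$ and sets $A_\xi\subseteq\lambda$ such that, for all
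$\alpha,\xi<\kappa$, the equivalence
\[ \alpha\in S_\xi\iff f_\alpha(n)\in A_\xi \]
holds for almost all $n$.
\end{lemma}
\begin{proof}
Use variables $p_\alpha$ and $s_\xi$, for $\alpha,\xi<\kappa$, and one more variable
$q$. Let
\[ \Gamma=\{p_\alpha\rightarrow s_\xi\mid\alpha\in S_\xi\}
 \cup\{\neg(p_\alpha\wedge s_\xi)\mid\alpha\notin S_\xi\}
 \cup\{\neg p_\alpha\rightarrow q\mid\alpha<\kappa\}. \]
Consider the intuitionistic Kripke model consisting of a root and one maximal world
for each $\alpha<\kappa$. The root forces no variable. The world $\alpha$ forces just
$q$, $p_\alpha$, and those $s_\xi$ with $\alpha\in S_\xi$. The root forces $\Gamma$
and not $q$, so $\Gamma\nvdash q$.

Hence there are a valuation by open sets and a point $x$ at which $\Gamma$ is true and
$q$ is not. No $\neg p_\alpha$ is true at $x$, so $x\in\cl{O(p_\alpha)}$ for all
$\alpha$. Let $\{d_\eta\mid\eta<\lambda\}$ be dense in $X$. Choose $f_\alpha(n)$ so
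that $d_{f_\alpha(n)}\in O(p_\alpha)\cap B(x,2^{-n})$, and let
$A_\xi=\{\eta\mid d_\eta\in O(s_\xi)\}$.

If $\alpha\in S_\xi$, then within some neighborhood of $x$ the set $O(p_\alpha)$ is
contained in $O(s_\xi)$. If $\alpha\notin S_\xi$, then within some neighborhood of $x$
these sets are disjoint. The conclusion follows in both cases.
\end{proof}

\section{$\lambda(x)$ and $\lambda(x)^{\aleph_0}$}

Every consistent set extends to a maximal one in the same variables, so in proving
completeness we need only consider maximal consistent sets.

\begin{proposition}\label{lower}
If $\aleph_0\leq\kappa\leq\lambda(x)$, then S4 is $\kappa$-complete for $X$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be maximal consistent in a set $P$ of $\kappa$ variables. If
$\kappa\leq\mu(U)$ for some neighborhood $U$ of $x$, then the model given by
Fact~\ref{kripke} fits at $x$, and $\Gamma$ is a limit of a constant sequence.

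Otherwise $\kappa=\lambda(x)$ and the supremum defining $\lambda(x)$ is not attained.
Since $x$ has a countable neighborhood base and each $\mu(U)$ is $1$ or infinite,
$\kappa$ is uncountable of cofinality $\omega$. Write $P$ as an increasing union of
infinite sets $P_n$ of size less than $\kappa$. By Fact~\ref{kripke}, the part of
$\Gamma$ in the variables $P_n$ is true at a world of a model $K_n$ with
$|K_n|<\kappa$. Interpret the other variables in $K_n$ arbitrarily. Each $K_n$ fits at
$x$, and $\Gamma$ is a limit of these models.

In either case Proposition~\ref{glue} applies.
\end{proof}

\begin{proposition}\label{upper}
If S4 is $\kappa$-complete for $X$, then $\kappa\leq\lambda(x)^{\aleph_0}$ for some $x$.
\end{proposition}
\begin{proof}
The set
\[ \{\Box\Diamond p_\alpha\mid\alpha<\kappa\}\cup
   \{\Box\neg(p_\alpha\wedge p_\beta)\mid\alpha<\beta<\kappa\} \]
is consistent, as it holds in a model with $\kappa$ mutually accessible worlds. Let it
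be true at $x$. For each $n$, choose a nonempty open $V_n\subseteq B(x,2^{-n})$ of
weight at most $\lambda(x)$. Every point of $V_n$ is the limit of a sequence from a
dense set of size at most $\lambda(x)$, so $|V_n|\leq\lambda(x)^{\aleph_0}$.

The truth set of $p_\alpha$ is dense in a neighborhood of $x$. Hence there is a
$y_\alpha\in\prod_nV_n$ such that $p_\alpha$ is true at $y_\alpha(n)$ for almost all
$n$. If $\alpha\neq\beta$, then $y_\alpha(n)\neq y_\beta(n)$ for almost all $n$. Thus
$\kappa\leq\prod_n|V_n|\leq\lambda(x)^{\aleph_0}$.
\end{proof}

\begin{proposition}\label{ipcupper}
If $X$ has infinite weight $\lambda$ and IPC is $\kappa$-complete for $X$, then
$\kappa\leq\lambda^{\aleph_0}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{separation} with $S_\xi=\{\xi\}$. The functions $f_\alpha$ are then
pairwise distinct.
\end{proof}

\section{$\aleph_1$ and $\aleph_2$}

The first proof uses the diagonal argument that makes reduced powers
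$\aleph_1$-saturated (see~\cite{keisler,jo}).

\begin{proposition}\label{alephone}
If some $\lambda(x)$ is infinite, then S4 is $\aleph_1$-complete for $X$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be maximal consistent in the variables $p_\alpha$, for
$\alpha<\omega_1$. Let $\fM\equiv\fA_\Gamma$ be countable. Countable models fit at $x$,
so by Proposition~\ref{glue} it is enough to find maps $h_n$ as in
Lemma~\ref{firstorder}, with every $\fM_n$ equal to $\fM$. Say that
$\sigma(\bar p)\in\Delta_\Gamma$ is \emph{preserved} if
$\fM\models\sigma(h_n(\bar p))$ for almost all $n$.

We define the sequence $(h_n(p_\alpha))_{n<\omega}$ by recursion on $\alpha$. Assume
that all members of $\Delta_\Gamma$ with parameters in
$\{p_\beta\mid\beta<\alpha\}$ are preserved. For $\alpha=0$ this holds by elementary
equivalence, and at limit stages it is automatic.

Only countably many members of $\Delta_\Gamma$ have their parameters in
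$\{p_\beta\mid\beta\leq\alpha\}$. List them, and let $\sigma_k(p_\alpha,\bar q_k)$ be
the conjunction of the first $k+1$, where $\bar q_k$ consists of earlier variables.
The sentence $\exists v\,\sigma_k(v,\bar q_k)$ is in $\Delta_\Gamma$ and is preserved.
So there are $n_0<n_1<\cdots$ such that
\[ \fM\models\exists v\,\sigma_k(v,h_n(\bar q_k))\quad\text{for all }n\geq n_k. \]
For $n_k\leq n<n_{k+1}$, let $h_n(p_\alpha)$ be a witness to this. For $n<n_0$, choose
it arbitrarily. Since $\sigma_j$ implies $\sigma_k$ when $j\geq k$, every $\sigma_k$ is
preserved.
\end{proof}

\begin{proposition}\label{belowp}
If some $\lambda(x)$ is infinite and $\aleph_0\leq\kappa<\pp$, then S4 is
$\kappa$-complete for $X$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be maximal consistent in a set $P$ of $\kappa$ variables. Let
$\fM\equiv\fA_\Gamma$ be countable, with second sort $M$. As before, it is enough to
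find maps $h_n\colon P\to M$ as in Lemma~\ref{firstorder}.

A \emph{condition} is a triple $(m,s,\Phi)$, where $m<\omega$, $s$ is a finite partial
function from $P$ to $M^m$, and $\Phi$ is a finite subset of $\Delta_\Gamma$ with
parameters in the domain of $s$. We say that $(m',s',\Phi')$ extends $(m,s,\Phi)$ if:
\begin{itemize}
\item $m'\geq m$ and $\Phi'\supseteq\Phi$;
\item whenever $s(p)$ is defined, $s'(p)$ is defined and extends it;
\item for $m\leq n<m'$, the assignment $p\mapsto s'(p)(n)$ satisfies $\Phi$ in $\fM$.
\end{itemize}

This order is $\sigma$-centered. Indeed, since $\kappa\leq2^{\aleph_0}$, the product
$(M^m)^P$ of countable discrete spaces has a countable dense subset $E_m$, by the
Hewitt--Marczewski--Pondiczery theorem. Every condition $(m,s,\Phi)$ has
$s\subseteq e$ for some $e\in E_m$. Finitely many conditions with the same $m$ and $e$
have a common extension, obtained by taking unions.

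Without changing $m$, we can extend any condition so as to put a given variable in the
domain of $s$, or a given member of $\Delta_\Gamma$ in $\Phi$. We can also increase
$m$. To see this, replace the parameters in $\bigwedge\Phi$ by existentially quantified
variables. The resulting sentence is true in $\fA_\Gamma$, and hence in $\fM$.

These requirements give $\kappa$ dense sets, and by Fact~\ref{bell} some filter meets
all of them. Let $h_n(p)=s(p)(n)$, for any condition in the filter for which this is
defined. Each $\sigma(\bar p)\in\Delta_\Gamma$ belongs to $\Phi$ for some
$(m,s,\Phi)$ in the filter, and then $\fM\models\sigma(h_n(\bar p))$ for all
$n\geq m$.
\end{proof}

\begin{proposition}\label{cohen}
Suppose that $X$ has weight $\aleph_0$ and that IPC is $\kappa$-complete for $X$. Then
every subset of $\kappa\times\kappa$ is in the $\sigma$-algebra generated by the
rectangles. In particular, $\kappa<\aleph_2$ in the model of Fact~\ref{kunen}.
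\end{proposition}
\begin{proof}
Given $E\subseteq\kappa\times\kappa$, apply Lemma~\ref{separation} with
$S_\xi=\{\alpha\mid(\alpha,\xi)\in E\}$. Then
\[ E=\bigcup_{m<\omega}\,\bigcap_{n\geq m}\,\bigcup_{\eta<\omega}
 \bigl(\{\alpha\mid f_\alpha(n)=\eta\}\times\{\xi\mid\eta\in A_\xi\}\bigr).\qedhere \]
\end{proof}

\section{$\lambda^+$}

In this section $\lambda$ is an uncountable cardinal of cofinality $\omega$. Fix
infinite cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$.

The recursion in Proposition~\ref{alephone} cannot be continued once uncountably many
requirements have to be met at a single stage. Instead we decide in advance which
requirements will be met at each $n$. The next lemma is a form of the known
construction of subadditive functions from square (see~\cite{todorcevic}), and we
include a proof. Kennedy and Shelah~\cite{ks} use coherent systems of this kind to
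embed models in reduced powers.

\begin{lemma}\label{coherent}
Assume $\square_\lambda$. There are sets $u(\alpha,n)\subseteq\alpha$, for
$\alpha<\lambda^+$ and $n<\omega$, such that:
\begin{enumerate}
\item $u(\alpha,0)\subseteq u(\alpha,1)\subseteq\cdots$, and the union of these sets is
$\alpha$.
\item $|u(\alpha,n)|\leq\lambda_n$.
\item If $\beta\in u(\alpha,n)$, then $u(\beta,n)=u(\alpha,n)\cap\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For limit $\alpha$, let $n(\alpha)$ be the least $n$ with $|C_\alpha|\leq\lambda_n$. If
$\beta\in\acc C_\alpha$, then $n(\beta)\leq n(\alpha)$ and
$\acc C_\beta=\beta\cap\acc C_\alpha$. We construct the sets by recursion on $\alpha$,
with one further requirement:
\begin{enumerate}
\item[4.] If $\alpha$ is a limit and $n\geq n(\alpha)$, then
$\acc C_\alpha\subseteq u(\alpha,n)$.
\end{enumerate}
Let $u(0,n)=\emptyset$ and $u(\alpha+1,n)=u(\alpha,n)\cup\{\alpha\}$. If $\alpha$ is a
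limit, let $u(\alpha,n)=\emptyset$ for $n<n(\alpha)$. For $n\geq n(\alpha)$ there are
two cases.

First suppose that $\acc C_\alpha$ is unbounded in $\alpha$. Let $u(\alpha,n)$ be the
union of the sets $u(\beta,n)$ with $\beta\in\acc C_\alpha$. For $\beta<\gamma$ in
$\acc C_\alpha$, (4) gives $\beta\in u(\gamma,n)$, and then (3) gives
$u(\beta,n)=u(\gamma,n)\cap\beta$. This yields (3) and (4) for $\alpha$. Property (1)
is inherited, and (2) holds because $|C_\alpha|\leq\lambda_n$.

Now suppose that $\acc C_\alpha$ is bounded in $\alpha$, so that $\cf\alpha=\omega$. Let
$\beta_0$ be its largest element, or $0$ if it is empty. Choose
$\beta_0<\beta_1<\cdots$ cofinal in $\alpha$. By (1) there are
$n(\alpha)=k_0<k_1<\cdots$ such that $\beta_i\in u(\beta_j,k_j)$ for all $i<j$. Let
\[ u(\alpha,n)=u(\beta_j,n)\cup\{\beta_j\}\quad\text{for }k_j\leq n<k_{j+1}. \]
Then (2) and (3) are inherited. For $n\geq k_i$, the set $u(\alpha,n)$ contains
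$\beta_i$, and so by (3) it includes $u(\beta_i,n)$. This gives (1), and the case $i=0$
gives (4).
\end{proof}

\begin{proposition}\label{square}
Suppose that $\lambda$ is a strong limit cardinal, that $\square_\lambda$ holds, and
that $\lambda\leq\lambda(x)$ for some $x$. Then S4 is $\lambda^+$-complete for $X$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be maximal consistent in the variables $p_\alpha$, for
$\alpha<\lambda^+$. By Fact~\ref{saturated}, there are $\lambda_n^+$-saturated
structures $\fM_n\equiv\fA_\Gamma$ with $|\fM_n|\leq2^{\lambda_n}<\lambda$. Take the
sets $u(\alpha,n)$ of Lemma~\ref{coherent}, and let
$P(\alpha,n)=\{p_\beta\mid\beta\in u(\alpha,n)\}$.

Fix $n$. We define $h_n(p_\alpha)$ by recursion on $\alpha$, so that the restriction of
$h_n$ to $P(\alpha,n)\cup\{p_\alpha\}$ is a partial elementary map from $\fA_\Gamma$ to
$\fM_n$. At stage $\alpha$, consider a nonempty finite subset of $P(\alpha,n)$, and let
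$\beta$ be its largest index. By Lemma~\ref{coherent}(3), the subset is contained in
$P(\beta,n)\cup\{p_\beta\}$. Hence $h_n$ is already elementary on $P(\alpha,n)$. This
set has size at most $\lambda_n$, so saturation provides a suitable value
$h_n(p_\alpha)$.

A finite set of variables with largest index $\alpha$ is contained in
$P(\alpha,n)\cup\{p_\alpha\}$ for almost all $n$. So Lemma~\ref{firstorder} applies,
and $\Gamma$ is a limit of Kripke models of size less than $\lambda$. These fit at $x$,
and Proposition~\ref{glue} finishes the proof.
\end{proof}

Finally we show that the square hypothesis cannot be removed.

\begin{proposition}\label{largecardinals}
Let $X$ have weight $\lambda$. In each of the following cases, IPC is not
$\lambda^+$-complete for $X$.
\begin{enumerate}
\item $\lambda=\aleph_\omega$, and both GCH and
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ hold.
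\item $\lambda$ is a strong limit cardinal above a strongly compact cardinal $\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that IPC is $\lambda^+$-complete for $X$. In both cases
$2^\lambda=\lambda^+$, so $\lambda^+$ has exactly $\lambda^+$ subsets of size at most
$\lambda$. Apply Lemma~\ref{separation} to a list of all of them. We obtain functions
$f_\alpha\colon\omega\to\lambda$ and, for each such subset $S$, a set
$A(S)\subseteq\lambda$. For each $\alpha$ and $S$, the equivalence
\begin{equation}\label{code}
\alpha\in S\iff f_\alpha(n)\in A(S)
\end{equation}
holds for almost all $n$.

In case 1, equip $\lambda^+$ with the countably many functions
$\alpha\mapsto f_\alpha(n)$. There is a set $Y\subseteq\lambda^+$ of size $\aleph_1$ that
is closed under these functions and has countable intersection with $\lambda$. For
$\alpha\in Y$, all values of $f_\alpha$ lie in $Y\cap\lambda$. So by~(\ref{code}), each
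$S\subseteq Y$ is determined by the subset $A(S)\cap Y$ of $Y\cap\lambda$. Hence
$2^{\aleph_1}\leq2^{\aleph_0}$, contrary to GCH.

In case 2, let $\mathcal D$ be the ultrafilter on $[\lambda^+]^{<\theta}$ given by
Fact~\ref{solovay}. For an arbitrary $S\subseteq\lambda^+$, let
\[ A^*(S)=\bigl\{\eta<\lambda\bigm|\{a\mid\eta\in A(S\cap a)\}\in\mathcal D\bigr\}. \]
Fix $\alpha<\lambda^+$. For each $a$ containing $\alpha$, (\ref{code}) gives a number
$m(a)$ such that
\[ \alpha\in S\iff f_\alpha(n)\in A(S\cap a)\qquad\text{for all }n\geq m(a). \]
These sets $a$ form a member of $\mathcal D$. By countable completeness, $m(a)$ has a
constant value $m$ on a member of $\mathcal D$. For all $n\geq m$, it follows that
$\alpha\in S$ iff $f_\alpha(n)\in A^*(S)$. Thus $A^*(S)$ determines $S$. Hence
$2^{\lambda^+}\leq2^\lambda=\lambda^+$, contrary to Cantor's theorem.
\end{proof}

\end{document}
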